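\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\suc}{\mathrm{Succ}}
\newcommand{\strong}{\mathrm{Str}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfcf}{\mathbf{F}}
\newcommand{\bfcg}{\mathbf{G}}
\newcommand{\bfcr}{\mathbf{R}}
\newcommand{\bfcs}{\mathbf{S}}
\newcommand{\bfct}{\mathbf{T}}

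\begin{document}

\title[Events indexed by products of trees]{A short proof of correlation for events indexed by products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodos, Kanellopoulos and Tyros showed that events of probability at least $\ee$, indexed by the level product of
finitely many homogeneous trees, are highly correlated on a vector strong subtree. They also proved a companion result
of Lebesgue density type. Both of their proofs rest on the uniform density Halpern--L\"{a}uchli Theorem.

We give short proofs of both results which use no density theorem. The main step is a count of the vector strong
subtrees of height $2$, based on the arithmetic--geometric mean inequality and a telescoping sum. All constants are
polynomial in $\ee$, and the infinite density Halpern--L\"{a}uchli Theorem is obtained along the way.
\end{abstract}

\maketitle


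\section{Introduction}

\subsection{Overview}

Every infinite sequence of events of probability at least $\ee$ has a subsequence in which any $n$ terms occur together
with probability bounded below in terms of $n$ and $\ee$. P.~Dodos, V.~Kanellopoulos and K.~Tyros proved a version of
this fact for events indexed by a homogeneous tree \cite{DKT1}, and then for events indexed by the level product of
several such trees \cite{DKT3}.

The second case is much harder. It is deduced in \cite{DKT3} from the uniform density Halpern--L\"{a}uchli Theorem
\cite[Theorem 3]{DKT2}, whose proof is a long density increment argument with bounds of Ackermann type in the number of
trees. The other main theorem of \cite{DKT3} needs a further density increment on top of this. The purpose of this
paper is to replace all of these arguments by one averaging estimate, Proposition \ref{count} below.

\subsection{The main results}

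Throughout, we fix integers $d\meg 1$ and $b_1,\dots,b_d\meg 2$ and we set
\begin{equation}
b=\prod_{i=1}^d b_i \ \ \text{ and } \ \ K=\prod_{i=1}^d (b_i+1).
\end{equation}
By $\bfct=(T_1,\dots,T_d)$ we denote a vector homogeneous tree with branching numbers $b_1,\dots,b_d$, of infinite
height unless stated otherwise. Its level product $\otimes\bfct$ is the union of the sets
$\otimes\bfct(n)=T_1(n)\times\dots\times T_d(n)$. The terminology is recalled in \S 2. All events belong to a
probability space $(\Omega,\Sigma,\mu)$.

\subsubsection{The continuous case}

The following is \cite[Theorem 1.1]{DKT3} with a new constant.

\begin{thm} \label{main}
Let $0<\theta<\ee\mik 1$ and let $\{A_\bft:\bft\in\otimes\bfct\}$ be events with $\mu(A_\bft)\meg\ee$ for every $\bft$.
Then $\bfct$ has a vector strong subtree $\bfcs$ of infinite height such that for every $n\meg 1$ and every
$F\subseteq\otimes\bfcs$ with $|F|=n$ we have
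\begin{equation}
\mu\Big(\bigcap_{\bft\in F}A_\bft\Big)\meg \theta^{(b+1)^{n+d(n-1)}}.
\end{equation}
\end{thm}

Taking $\theta=\ee/2$ gives a positive constant which depends only on $b_1,\dots,b_d$, $n$ and $\ee$, as required in
\cite{DKT3}.

To state the main estimate, let $\cala=\{A_\bft:\bft\in\otimes\bfct\}$ be a family of events. For $m<n$ we set
\begin{equation}
\delta_n(\cala)=\ave_{\bft\in\otimes\bfct(n)}\,\mu(A_\bft) \ \ \text{ and } \ \
\Lambda_{m,n}(\cala)=\ave_{\bfcf}\ \mu\Big(\bigcap_{\bft\in\otimes\bfcf}A_\bft\Big),
\end{equation}
where the second average is over all vector strong subtrees $\bfcf$ of $\bfct$ with level set $\{m,n\}$.

\begin{prop} \label{count}
Let $0<\ee\mik 1$ and let $L\subseteq\nn$ be a finite set of cardinality $N\meg 2$. If $\delta_n(\cala)\meg\ee$ for
every $n\in L$, then there exist $m<n$ in $L$ such that
\begin{equation}
\Lambda_{m,n}(\cala)\meg \ee^{b+1}-\frac{3K}{N}.
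\end{equation}
\end{prop}

Since $|\!\otimes\bfcf|=b+1$, independent events show that the term $\ee^{b+1}$ is optimal. The proposition involves
only the levels in $L$, so it applies to finite trees as well. In particular, \cite[Proposition 1.2]{DKT3} holds with
height $\lceil 6K\ee^{-b-1}\rceil$ and constant $\ee^{b+1}/2$.

\subsubsection{The discrete case}

Let $W$ be a homogeneous tree. The \emph{density} of a set $E\subseteq W(\ell)$ is $|E|/|W(\ell)|$. If $w\in W$ has length
at most $\ell$, then $\dens(E\,|\,w)$ is the proportion of the successors of $w$ in $W(\ell)$ which belong to $E$.
The next notions are taken from \cite{DKT3}.

\begin{defn}
Let $\bfct$ have finite height $h$. A \emph{level selection} is a map $D:\otimes\bfct\to\mathcal{P}(W)$ for which there
are $\ell_0<\dots<\ell_{h-1}$ with $D(\bft)\subseteq W(\ell_n)$ whenever $\bft\in\otimes\bfct(n)$.

Let $\bfcf$ be a vector strong subtree of $\bfct$ of height $2$ with root $\bft$, and set
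$D_{\bfcf}=\bigcap_{\bfs\in\otimes\bfcf(1)}D(\bfs)$. A pair $(\bfcf,w)$ is \emph{strongly $\theta$-correlated} with
respect to $D$ if $w\in D(\bft)$ and $\dens(D_{\bfcf}\,|\,w')\meg\theta$ for every immediate successor $w'$ of $w$.
\end{defn}

The following is \cite[Theorem 1.5]{DKT3}, with polynomial bounds.

\begin{thm} \label{discrete}
Let $0<\ee\mik 1$, let $W$ be a homogeneous tree with branching number $b_{d+1}\meg 2$, and set
$\theta=\frac12\,\ee^{b\,b_{d+1}+1}$. Assume that $\bfct$ has finite height $h\meg 3K(b_{d+1}+1)/\theta$, and let
$D:\otimes\bfct\to\mathcal{P}(W)$ be a level selection all of whose values have density at least $\ee$. Then some pair
$(\bfcf,w)$ is strongly $\theta$-correlated with respect to $D$.
\end{thm}

\subsection{Consequences}

Set $\bar{\delta}(\cala)=\limsup_n\delta_n(\cala)$, and write $\otimes\bfcs({<}k)$ for the union of the first $k$ levels
of $\otimes\bfcs$. Iterating Proposition \ref{count} gives the next result, which is also the intermediate step towards
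Theorem \ref{main}.

\begin{thm} \label{initial}
If $\bar{\delta}(\cala)>\theta>0$, then $\bfct$ has a vector strong subtree $\bfcs$ of infinite height such that
\begin{equation} \label{e-initial}
\mu\Big(\bigcap_{\bfs\in\otimes\bfcs({<}k)}A_\bfs\Big)\meg\theta^{(b+1)^k} \ \text{ for every } k\meg 1.
\end{equation}
\end{thm}

When $\Omega$ is a single point, this says that every subset of $\otimes\bfct$ of positive upper density along the levels
contains the level product of a vector strong subtree of infinite height. That is the density Halpern--L\"{a}uchli
Theorem of Dodos, Kanellopoulos and N.~Karagiannis \cite{DKK}.

\subsection{The argument and related work}

A subtree of height $2$ with root $\bft$ is obtained by choosing, in each tree $T_i$, one node above each of the $b_i$
immediate successors of $t_i$. Suppose instead that these $b_i$ nodes are chosen freely above $t_i$. Then we are counting
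complete $d$-partite hypergraphs, and Jensen's inequality gives a lower bound. We show that the free count increases on
average when $\bft$ moves up one level, and that this increase controls the difference between the two counts. As the
free count lies in $[0,1]$, the difference is small at most levels.

Telescoping such ``box averages'' over scales is an idea from harmonic analysis. It was used by V.~Kova\v{c}
\cite{K1,K2} to bound entangled dyadic forms, and was extended to hypergraphs by M.~Stip\v{c}i\'{c} \cite{St}.
P.~Durcik and Kova\v{c} \cite{DuK} applied related estimates to boxes in dense subsets of Euclidean space. Lemma
\ref{box} below is a one-sided inequality of this kind for arbitrary branching numbers. We have not found this method
applied to strong subtrees before. The lower bound for the free count is classical (see \cite{Er}).

For a single tree, density theorems are due to R.~Bicker and B.~Voigt \cite{BV}, to H.~Furstenberg and B.~Weiss
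\cite{FW}, and to J.~Pach, J.~Solymosi and G.~Tardos \cite{PST}. For products, the other route known to us goes through
the density Carlson--Simpson Theorem \cite{DKT4}, which also underlies the analogue of Theorem \ref{main} for words
\cite{DKT5}.

Two steps below follow \cite{DKT1,DKT3}. One is the device of intersecting events over several isomorphic copies of
$\bfct$ (compare \cite[\S 3.3]{DKT3}). The other is the passage from initial subtrees to arbitrary finite sets in \S 5.3,
by means of Milliken's partition theorem and an embedding lemma. Milliken's Theorem is the only Ramsey-theoretic
result that we quote, and it is used only there. Proposition \ref{count} and Theorems \ref{discrete} and \ref{initial} do
not depend on it.

\subsection{Organization of the paper}

Notation and background are in \S 2, and the inequality for box averages is in \S 3. Proposition \ref{count} is proved
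in \S 4, Theorems \ref{initial} and \ref{main} in \S 5, and Theorem \ref{discrete} in \S 6.


\section{Background material}

We write $\nn=\{0,1,2,\dots\}$ and $[d]=\{1,\dots,d\}$. The symbol $\ave$ denotes an expectation; on a finite set it
refers to the uniform measure.

\subsection{Homogeneous trees and strong subtrees}

For $q\meg 2$ let $q^{<\nn}$ be the set of finite words over $\{0,\dots,q-1\}$, ordered by extension. A
\emph{homogeneous tree} with branching number $q$ is an isomorphic copy of $q^{<\nn}$. A finite homogeneous tree of height
$h$ is a copy of its first $h$ levels. We therefore take $T_i=b_i^{<\nn}$, so that $T_i(n)$ is the set of words of length
$n$. The letters of a word $u$ are $u(0),u(1),\dots$. We write $u|n$ for its initial segment of length $n$, $u\con v$ for
concatenation, $u\wedge v$ for the longest common initial segment, and $\suc(u)$ for the set of \emph{successors} of $u$,
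that is, of all words extending $u$, including $u$ itself. We set
\[ P=\prod_{i=1}^d\{0,\dots,b_i-1\}, \]
so that $|P|=b$. Operations on tuples, such as $\bft\con\bfp$ and $\bft|n$, are performed coordinatewise.

Let $M=\{m_0<m_1<\dots\}$ be a nonempty subset of $\nn$. A \emph{strong subtree} of $T_i$ with \emph{level set} $M$ is
the union $S$ of sets $S(j)\subseteq T_i(m_j)$, $j<|M|$, where $S(0)$ is a singleton and $S(j+1)$ is formed by
choosing exactly one successor of $s\con p$ for each $s\in S(j)$ and each $p<b_i$. Its \emph{height} is $|M|$. A
\emph{vector strong subtree} of $\bfct$ is a tuple $\bfcs=(S_1,\dots,S_d)$ of strong subtrees with the same level set.
We write $\strong_\infty(\bfct)$ for the set of those of infinite height. Every $\bfcs\in\strong_\infty(\bfct)$ is
isomorphic to $\bfct$, and $\strong_\infty(\bfcs)\subseteq\strong_\infty(\bfct)$.

\subsection{Milliken's Theorem}

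We give $\strong_\infty(\bfct)$ the topology inherited from the product space $2^{T_1}\times\dots\times 2^{T_d}$.

\begin{thm}[{\cite[Theorem 2.1]{Mi}}] \label{milliken}
For every closed set $\mathcal{C}\subseteq\strong_\infty(\bfct)$ there is $\bfcs\in\strong_\infty(\bfct)$ such that
$\strong_\infty(\bfcs)$ is contained in $\mathcal{C}$ or is disjoint from $\mathcal{C}$.
\end{thm}

\subsection{Embedding finite sets}

The bound in the next fact is mentioned without proof in \cite[\S 2.8]{DKT3}.

\begin{fact} \label{embed}
If $F\subseteq\otimes\bfct$ and $|F|=n\meg 1$, then $F\subseteq\otimes\bfcr({<}k)$ for some
$\bfcr\in\strong_\infty(\bfct)$, where $k=n+d(n-1)$.
\end{fact}

\begin{proof}
Let $F_i$ be the projection of $F$ to $T_i$. Let $M$ be the set of lengths of the words $s\wedge t$, where $i\in[d]$ and
$s,t\in F_i$, possibly with $s=t$. The case $s=t$ gives at most $n$ lengths in total. The meet of two distinct members
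of $F_i$ is also the meet of two lexicographically consecutive members, so each $i$ gives at most $n-1$ further
lengths. Thus $|M|\mik k$. Add to $M$ all integers above $\max M$, and list the resulting set as $m_0<m_1<\cdots$.

All words in $F_i$ extend one word of length $m_0$; let this be the root of $R_i$. Let $s\in R_i(j)$ and $p<b_i$. The words
in $F_i\cap\suc(s\con p)$ and their meets have length greater than $m_j$, hence at least $m_{j+1}$. So these words, if
there are any, all extend one successor of $s\con p$ of length $m_{j+1}$. Put this successor in $R_i(j+1)$, choosing it
arbitrarily if there are no such words. By induction on $j$, we have $t|m_j\in R_i$ for every $t\in F_i$ of length at least
$m_j$. Hence $F_i$ lies in the first $k$ levels of $R_i$.
\end{proof}


\section{An inequality for box averages}

We begin with the arithmetic--geometric mean inequality and a converse to it. The converse is a weak form of an
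inequality of Sur\'{a}nyi.

\begin{fact} \label{amgm}
Let $q\meg 2$ and $a_0,\dots,a_{q-1}\meg 0$, and set $a=\ave_p\, a_p$. Then
\begin{equation} \label{e-amgm}
\prod_p a_p\mik a^q\mik \ave_p\, a_p^q \ \ \text{ and } \ \ (q+1)\,a^q\mik \prod_p a_p+q\,\ave_p\, a_p^q.
\end{equation}
\end{fact}

\begin{proof}
Only the last inequality needs proof. By homogeneity we may assume that $a=1$. Write $a_p=1+u_p$ and $U=\sum_p u_p^2$.
Since $\sum_p u_p=0$, we have
\[ \ave_p\, a_p^q\meg \big(\ave_p\, a_p^2\big)^{q/2}=(1+U/q)^{q/2}\meg 1+U/q. \]
So it is enough to show that $\prod_p a_p\meg 1-U$. This is clear if $U\meg 1$. Otherwise the numbers $1-u_p$ are positive
and have mean $1$, so their product is at most $1$. Hence $\prod_p(1+u_p)\meg\prod_p(1-u_p^2)\meg 1-U$.
\end{proof}

For each $i\in[d]$ let $X_i$ be a nonempty finite set, partitioned into $b_i$ parts $X_{i,0},\dots,X_{i,b_i-1}$ of equal
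size. We consider three probability measures on the set $X_i^{b_i}$ of tuples $x_i=(x_{i,p})_{p<b_i}$:
\begin{itemize}
\item $\sigma_i$ is uniform on $X_{i,0}\times\dots\times X_{i,b_i-1}$ (one point in each part);
\item $\lambda_i$ is uniform on $X_i^{b_i}$ (no constraint);
\item $\kappa_i$ is uniform on $\bigcup_{p<b_i} X_{i,p}^{b_i}$ (all points in the same part).
\end{itemize}
Fix $f:X_1\times\dots\times X_d\to[0,1]$. For nonnegative measures $\nu_i$ on $X_i^{b_i}$, $i\in[d]$, we set
\begin{equation} \label{e-bracket}
[\nu_1,\dots,\nu_d]=\int\prod_{\bfp\in P}f(x_{1,p_1},\dots,x_{d,p_d})\ d\nu_1(x_1)\cdots d\nu_d(x_d).
\end{equation}
We abbreviate $[\sigma_1,\dots,\sigma_d]$ to $[\sigma]$, and likewise for $\lambda$ and $\kappa$.

\begin{lem} \label{box}
We have $(\ave f)^b\mik[\lambda]\mik[\kappa]$ and
\begin{equation} \label{e-box}
[\sigma]\meg[\lambda]-K\big([\kappa]-[\lambda]\big).
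\end{equation}
\end{lem}

\begin{proof}
Fix $i$, and fix $x_j$ for all $j\neq i$. The integrand in \eqref{e-bracket} then has the form $\prod_{p<b_i}g(x_{i,p})$
for a single function $g:X_i\to[0,1]$. If $a_p$ is the average of $g$ on $X_{i,p}$, then the integrals of this product
with respect to $\sigma_i$, $\lambda_i$ and $\kappa_i$ are, respectively,
\[ \prod_p a_p, \qquad \big(\ave_p\, a_p\big)^{b_i} \qquad \text{and} \qquad \ave_p\, a_p^{b_i}. \]
Apply Fact \ref{amgm} and integrate in the remaining variables. We see that, whatever nonnegative measures occupy the
other places, none of the replacements
\[ \sigma_i\to\kappa_i, \qquad \lambda_i\to\kappa_i, \qquad (b_i+1)\lambda_i\to\sigma_i+b_i\kappa_i \]
decreases the bracket \eqref{e-bracket}. Making the second replacement in every place gives $[\lambda]\mik[\kappa]$.
Making the third in every place gives
\[ K[\lambda]\mik[\sigma_1+b_1\kappa_1,\dots,\sigma_d+b_d\kappa_d]. \]
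Expand the right-hand side by multilinearity. One term is $[\sigma]$. The coefficients of the other terms add up to $K-1$,
and their brackets are at most $[\kappa]$ by the first replacement. Thus $K[\lambda]\mik[\sigma]+(K-1)[\kappa]$, which
implies \eqref{e-box}.

Finally, we prove that $[\lambda]\meg(\ave f)^b$ by induction on $d$. For $d=1$ equality holds. For $d\meg 2$ let $g$ be as
above with $i=1$. By Jensen's inequality, the inductive hypothesis for the functions $f(y,\cdot)$, and Jensen's
inequality again,
\begin{align*}
[\lambda]=\ave_{x_2,\dots,x_d}\big(\ave_{y\in X_1}g(y)\big)^{b_1}
&\meg\big(\ave_{y\in X_1}\ave_{x_2,\dots,x_d}\,g(y)\big)^{b_1}\\
&\meg\Big(\ave_{y\in X_1}\big(\ave f(y,\cdot)\big)^{b/b_1}\Big)^{b_1}\meg(\ave f)^b. \qedhere
\end{align*}
\end{proof}


\section{Proof of Proposition \ref{count}}

For $n\in L$ and $\bft\in\otimes\bfct(n)$ let $f_\bft=\big(\ee/\delta_n(\cala)\big)\mathbf{1}_{A_\bft}$. Then
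$0\mik f_\bft\mik\mathbf{1}_{A_\bft}$ and
\begin{equation} \label{e-mean}
\ave_{\bft\in\otimes\bfct(n)}\int f_\bft\,d\mu=\ee \ \text{ for every } n\in L.
\end{equation}

\subsection{The energy}

Let $n\in L$, $m\mik n$, $\bft\in\otimes\bfct(m)$ and $\omega\in\Omega$. Set $X_i=\suc(t_i)\cap T_i(n)$, and consider the
function $\bfs\mapsto f_\bfs(\omega)$ on $X_1\times\dots\times X_d$. Let $a_n(\bft)$ be its average, and let $B_n(\bft)$
be its bracket $[\lambda]$. Both are measurable functions of $\omega$ with values in $[0,1]$. Define
\[ e_n(m)=\ave_{\bft\in\otimes\bfct(m)}\int B_n(\bft)\,d\mu\in[0,1]. \]

If $m<n$, partition $X_i$ into the sets $X_{i,p}=\suc(t_i\con p)\cap T_i(n)$. Then
$[\kappa]=\ave_{\bfp\in P}B_n(\bft\con\bfp)$. By Lemma \ref{box}, the difference $\Delta_n(\bft)=[\kappa]-[\lambda]$ is
nonnegative, and so
\begin{equation} \label{e-incr}
e_n(m+1)-e_n(m)=\ave_{\bft\in\otimes\bfct(m)}\int\Delta_n(\bft)\,d\mu\meg 0.
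\end{equation}
For fixed $n$ these increments add up to at most $1$. Therefore
\begin{equation} \label{e-tele}
\sum_{m<n \text{ in } L}\big(e_n(m+1)-e_n(m)\big)\mik N-1.
\end{equation}

\subsection{Counting subtrees}

Let $m<n$ be in $L$. A point of the support of $\sigma_1\times\dots\times\sigma_d$ is the same thing as the top level
of a vector strong subtree $\bfcf$ with root $\bft$ and level set $\{m,n\}$. Averaging over these $\bfcf$, and using
Lemma \ref{box} together with $0\mik f_\bft\mik 1$, we get
\[ \ave_{\bfcf}\prod_{\bfs\in\otimes\bfcf}f_\bfs=f_\bft\cdot[\sigma]\meg f_\bft\,a_n(\bft)^b-K\Delta_n(\bft). \]
By convexity, $a^b\meg\ee^b+b\ee^{b-1}(a-\ee)$ for every $a\meg 0$. Insert this, integrate over $\Omega$ and average over
$\bft$. By \eqref{e-mean} and \eqref{e-incr}, we obtain
\begin{equation} \label{e-pair}
\Lambda_{m,n}(\cala)\meg\ee^{b+1}+b\ee^{b-1}(\rho_{m,n}-\ee^2)-K\big(e_n(m+1)-e_n(m)\big),
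\end{equation}
where $\rho_{m,n}=\ave_{\bft\in\otimes\bfct(m)}\int f_\bft\,a_n(\bft)\,d\mu$.

\subsection{Summing over the levels}

Choose $\bfy\in\otimes\bfct(\max L)$ uniformly at random and, independently, $\omega\in\Omega$. The random variables
$Y_n=f_{\bfy|n}(\omega)$, $n\in L$, take values in $[0,1]$ and have mean $\ee$, and $\ave(Y_mY_n)=\rho_{m,n}$ for $m<n$.
Hence
\begin{equation} \label{e-var}
0\mik\mathrm{Var}\Big(\sum_{n\in L}Y_n\Big)\mik \frac N4+2\sum_{m<n\text{ in }L}(\rho_{m,n}-\ee^2).
\end{equation}
Sum \eqref{e-pair} over all pairs. By \eqref{e-tele} and \eqref{e-var}, and since $b\mik K$ and $N\meg 2$,
\[ \sum_{m<n\text{ in }L}\Lambda_{m,n}(\cala)\meg\binom N2\ee^{b+1}-\frac{bN}{8}-K(N-1)
\meg\binom N2\Big(\ee^{b+1}-\frac{3K}{N}\Big). \]
Some pair attains at least the average, and the proposition follows. \qed


\section{Proofs of Theorems \ref{initial} and \ref{main}}

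\subsection{One step}

Proposition \ref{count} allows us to fix a root and to fold the events above it into a new family, again indexed by
$\otimes\bfct$.

\begin{lem} \label{step}
Assume that $\bar\delta(\cala)>\theta>0$. Then there exist $\bft\in\otimes\bfct$ and tree isomorphisms
$\phi_{i,p}:T_i\to\suc(t_i\con p)$, for $i\in[d]$ and $p<b_i$, such that the family $\cala'$ given by
\begin{equation} \label{e-step}
A'_\bfu=A_\bft\cap\bigcap_{\bfp\in P}A_{(\phi_{1,p_1}(u_1),\dots,\phi_{d,p_d}(u_d))} \qquad (\bfu\in\otimes\bfct)
\end{equation}
satisfies $\bar\delta(\cala')>\theta^{b+1}$.
\end{lem}

\begin{proof}
Fix $\theta<\eta<\ee<\bar\delta(\cala)$. There is $m$ such that $\Lambda_{m,n}(\cala)\meg\eta^{b+1}$ for infinitely many $n$.
Indeed, otherwise we could recursively select an infinite set of levels $n$ with $\delta_n(\cala)\meg\ee$, every pair
$m<n$ of which satisfies $\Lambda_{m,n}(\cala)<\eta^{b+1}$. This would contradict Proposition \ref{count} for large $N$.

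Choose $\bft\in\otimes\bfct(m)$ and infinite sequences $r_{i,p}\in\{0,\dots,b_i-1\}^{\nn}$ uniformly and independently
at random. Set
\[ \phi_{i,p}(u)=t_i\con p\con(u+r_{i,p}), \]
where $u+r$ is the word of the same length as $u$ with letters $u(j)+r(j) \bmod b_i$. These maps are tree isomorphisms.
For fixed $\bfu\in\otimes\bfct(k)$, the words $u_i+r_{i,p}$ are independent and uniform in $T_i(k)$. So $\bft$ and the
nodes $\phi_{i,p}(u_i)$ form a uniformly random vector strong subtree with level set $\{m,m+1+k\}$. It follows that
$\ave\,\delta_k(\cala')=\Lambda_{m,m+1+k}(\cala)$. Since $0\mik\delta_k(\cala')\mik 1$, Fatou's lemma gives
\[ \ave\,\bar\delta(\cala')\meg\limsup_{k\to\infty}\Lambda_{m,m+1+k}(\cala)\meg\eta^{b+1}>\theta^{b+1}. \]
Hence some outcome has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{initial}}

Set $\cala^0=\cala$ and apply Lemma \ref{step} repeatedly. From $\cala^k$ we obtain $\bft^k$, maps $\phi^k_{i,p}$ and a
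family $\cala^{k+1}$, and $\bar\delta(\cala^k)>\theta^{(b+1)^k}$ for every $k$. For $v\in T_i(k)$ let
\[ \Phi_{i,v}=\phi^0_{i,v(0)}\circ\dots\circ\phi^{k-1}_{i,v(k-1)} \ \ \text{ and } \ \ s_{i,v}=\Phi_{i,v}(t^k_i), \]
the empty composition being the identity. The map $\Phi_{i,v}$ is an isomorphism from $T_i$ onto the set of successors of
a node whose length depends only on $k$. Thus the length of $s_{i,v}$ depends only on $k$, and its immediate successors
are the nodes $\Phi_{i,v}(t_i^k\con p)$, $p<b_i$. The node $s_{i,v\con p}=\Phi_{i,v}\big(\phi^k_{i,p}(t_i^{k+1})\big)$ extends
$\Phi_{i,v}(t_i^k\con p)$. Therefore the sets $S_i=\{s_{i,v}:v\in T_i\}$ form a vector strong subtree $\bfcs$ of infinite
height.

Write $\Phi_\bfv(\bfu)=\big(\Phi_{i,v_i}(u_i)\big)_{i\in[d]}$, so that
$\otimes\bfcs(k)=\{\Phi_\bfv(\bft^k):\bfv\in\otimes\bfct(k)\}$. By \eqref{e-step} and induction on $k$,
\[ A^k_\bfu=\bigcap_{\bfs\in\otimes\bfcs({<}k)}A_\bfs\ \cap\bigcap_{\bfv\in\otimes\bfct(k)}A_{\Phi_\bfv(\bfu)}
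\ \text{ for every } \bfu\in\otimes\bfct. \]
In particular, the first intersection contains every member of $\cala^k$. Its measure is therefore at least
$\bar\delta(\cala^k)>\theta^{(b+1)^k}$. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal{C}$ be the set of all members of $\strong_\infty(\bfct)$ which satisfy \eqref{e-initial}. The first $k$ levels
of a subtree are a locally constant function of the subtree, so $\mathcal{C}$ is closed. Let $\bfcs$ be given by
Theorem \ref{milliken}. Every event indexed by $\otimes\bfcs$ has measure at least $\ee>\theta$. So Theorem
\ref{initial}, applied to $\bfcs$ in place of $\bfct$, shows that $\strong_\infty(\bfcs)$ meets $\mathcal{C}$. Hence
$\strong_\infty(\bfcs)\subseteq\mathcal{C}$.

Now let $F\subseteq\otimes\bfcs$ with $|F|=n$, and set $k=n+d(n-1)$. By Fact \ref{embed}, applied to $\bfcs$, there is
$\bfcr\in\strong_\infty(\bfcs)$ with $F\subseteq\otimes\bfcr({<}k)$. Since $\bfcr\in\mathcal{C}$, we conclude that
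$\mu\big(\bigcap_{\bft\in F}A_\bft\big)\meg\theta^{(b+1)^k}$. \qed


\section{Proof of Theorem \ref{discrete}}

We apply Proposition \ref{count} to $d+1$ trees, after aligning the levels of $\bfct$ with those of $W$. Identify $W$ with
$b_{d+1}^{<\nn}$, and $T_i$ with the first $h$ levels of $b_i^{<\nn}$. Let $L=\{\ell_0<\dots<\ell_{h-1}\}$ be the levels
associated with $D$. For a word $u$ of length $\ell_n$ set
\[ \pi(u)=\big(u(\ell_0),\dots,u(\ell_{n-1})\big). \]
The map $\pi$ sends a uniformly random word of length $\ell_n$ to a uniformly random word of length $n$. Moreover, if
$m<n$, $u$ has length $\ell_m$, and $x$ has length $\ell_n$ and extends $u\con p$, then $\pi(x)$ extends $\pi(u)\con p$.
So $\pi$ sends a strong subtree with level set $\{\ell_m,\ell_n\}$ to one with level set $\{m,n\}$.

Let $E$ be the set of all $(\bfu,w)$ in the level product of $(b_1^{<\nn},\dots,b_d^{<\nn},W)$ whose length is in $L$
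and which satisfy $w\in D(\pi(\bfu))$. Then $E$ has density at least $\ee$ on every level in $L$. Regard $E$ as a family of
events in a one-point probability space. By Proposition \ref{count} there are $m<n$ such that a uniformly random vector
strong subtree $(G_1,\dots,G_d,R)$ with level set $\{\ell_m,\ell_n\}$ has its level product in $E$ with probability at least
\[ \ee^{b\,b_{d+1}+1}-\frac{3K(b_{d+1}+1)}{h}\meg\theta. \]
Fix $\bfcg=(G_1,\dots,G_d)$ and the root $w$ of $R$ so that the conditional probability is still at least $\theta$. Set
$\bfcf=\pi(\bfcg)$, and let $\bft$ be the root of $\bfcf$. The top nodes of $R$ are independent, one being uniform in each
of the sets $\suc(w\con p)\cap W(\ell_n)$. The conditional probability therefore equals
\[ \mathbf{1}_{D(\bft)}(w)\prod_{p<b_{d+1}}\dens(D_{\bfcf}\,|\,w\con p). \]
All factors lie in $[0,1]$, so each of them is at least $\theta$. Thus the pair $(\bfcf,w)$ is strongly $\theta$-correlated
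with respect to $D$. \qed


\end{document}
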